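\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}

\title{Modified first law of rotating charged dilaton black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the coupling $a$ of Einstein--Maxwell--dilaton theory is allowed to vary,
the first law gains a term $\Psi\,da$. The potential $\Psi$ has been known
explicitly for the static black hole. We determine it for rotating black holes,
assuming only that these depend smoothly on their parameters. We first show that
$-a\Psi$ is the gradient energy of the dilaton. We then evaluate this energy in
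closed form, for all non-extremal spins and charges, at the Kaluza--Klein
coupling $a=\sqrt3$ and at leading order in small $a$. The second case requires
the dilaton induced on a Kerr--Newman black hole, which we also find in closed
form. Finally, we show that each order of the expansion in the charge is a
polynomial in $a^2$ of bounded degree. The two exact results then fix $\Psi$,
and the entire thermodynamics, through eighth order in the charge for every
coupling and every subextremal spin, although no exact solution is known there.
\end{abstract}

\section{Introduction}

Black holes tie gravity to thermodynamics, and the charged black holes of
Einstein--Maxwell--dilaton theory are among the simplest for which this tie
depends on a continuous coupling $a$. The values $a=0$, $1$ and $\sqrt3$
correspond to Einstein--Maxwell theory, to a sector of low-energy string theory
and to Kaluza--Klein theory. The static electric solution is known for all $a$
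\cite{GM,GHS}.

Much less is known once the black hole rotates. Exact solutions exist only at
$a=0$ (Kerr--Newman) and at $a=\sqrt3$ \cite{FZB,HH}. At other couplings one has
the solution to first order in the spin \cite{HH,Shiraishi}, the solution to the
first non-trivial order in $(Q/M)^2$ \cite{CHLC}, and numerical solutions
\cite{KKN,HRC}; see \cite{HRC} for a recent survey. A method that gives the
thermodynamics at any coupling without the solution has been developed
\cite{WL}, but it treats static black holes.

Separately, couplings have come to be treated as thermodynamic variables,
beginning with the cosmological constant \cite{KRT}. The Iyer--Wald formalism has
been extended to such variations \cite{CNP,XTL}, and couplings have been realized
as conserved charges \cite{MMO,HT}. Tripathy and Ghosh \cite{TG} applied these
ideas to $a$. For the static black hole, with the usual radii $r_1>r_2$, they
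found $dM=T\,dS+U\,dQ+\Psi\,da$ with
\begin{equation}\label{static}
\Psi=-\frac{a}{(1+a^2)^2}\Big[r_2+(r_1-r_2)\log\Big(1-\frac{r_2}{r_1}\Big)\Big].
\end{equation}
Their calculation differentiates a family of solutions known for all $a$. No such
family is available with rotation, so a different method is needed.

In this work we obtain
\begin{equation}\label{law}
dM=T\,dS+\Omega\,dJ+U\,dQ+\Psi\,da,\qquad
\Psi=-\frac{1}{4\pi a}\int d^3x\,\sqrt{-g}\,(\nabla\Phi)^2 ,
\end{equation}
and we evaluate $\Psi$ in three regimes, each at arbitrary non-extremal spin:
\begin{enumerate}
\item at $a=\sqrt3$, exactly in the charge, in Eq.~\eqref{PsiKK};
\item at leading order in $a$, exactly in the charge, in Eq.~\eqref{PsiKN};
\item at every $a$, through eighth order in the charge, in
Eqs.~\eqref{expansion} and \eqref{g2}--\eqref{g4}.
\end{enumerate}
The first two results give the first correction to the thermodynamics of both
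exact families when the coupling is changed. The third gives the free energy
itself, and hence $M$, $S$, $J$ and $Q$. To our knowledge the two exact
expressions, and the sixth and eighth orders at finite spin, are new.

Several ingredients are due to others. Equation~\eqref{law} is an application of
the general identity of \cite{CNP,XTL}. Evaluating a correction on the
uncorrected solution is the strategy of Reall and Santos \cite{RS}. Rescaling the
dilaton in order to compare different couplings was used by Yazadjiev \cite{Yaz}
for area inequalities. Closed forms for the scalars of four-derivative gravity on
the uncharged Kerr background have appeared in \cite{Kerr4}. Our
Eq.~\eqref{u} is a tool of the same kind for the charged background, and we
derive it directly.

\section{Rotating Charged Dilaton Black Hole Solutions}

In signature $(-+++)$ the Lagrangian and the dilaton equation are
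\begin{equation}\label{action}
\mathcal L=\frac1{16\pi}\big[\mathcal R-2(\nabla\Phi)^2-e^{-2a\Phi}F^2\big],
\qquad \Box\Phi=-\frac a2\,e^{-2a\Phi}F^2 .
\end{equation}
We consider stationary, axisymmetric, asymptotically flat black holes with a
regular connected horizon, $T>0$, no magnetic charge, and $\Phi=O(1/r)$ at
infinity. The map $(a,\Phi)\to(-a,-\Phi)$ is a symmetry, and we write $s=a^2$.

As in any derivation of a first law, we assume that the black holes form smooth
families. Precisely, near Kerr (for each $a$) and near the two exact families
below, the fields depend smoothly on the parameters, $a$ included, and their
parameter derivatives obey the same regularity and fall-off conditions.

We use Boyer--Lindquist coordinates with $y=\cos\theta$, denote the rotation
parameter by $b\ge0$, and put $\Sigma=r^2+b^2y^2$. The outer root of $\Delta$ is
$r_+$.

The Kerr--Newman black hole has $\Phi=0$, $\Delta=r^2-2Mr+b^2+Q^2$, and
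\begin{equation}\label{KN}
2\pi T=\frac{\ell}{r_+^2+b^2},\quad \Omega=\frac{b}{r_+^2+b^2},\quad
U=\frac{Qr_+}{r_+^2+b^2},\quad \ell=r_+-M .
\end{equation}
The Kaluza--Klein black hole \cite{FZB,HH} is obtained from a Kerr solution
$(m,b)$ by a five-dimensional boost with velocity $v$. It has
$\Delta=r^2-2mr+b^2$ and
\begin{equation}\label{KK}
\Phi=-\frac{\sqrt3}{4}\log\frac{N}{\Sigma},\qquad N=\Sigma+2pr,\qquad
p=\frac{mv^2}{1-v^2}.
\end{equation}
Its $T$ and $\Omega$ are $\sqrt{1-v^2}$ times those of the Kerr seed, and
$U=v/2$. Its free energy
\begin{equation}
G=M-TS-\Omega J-UQ
\end{equation}
equals $m/2$.

For both metrics $\sqrt{-g}\,g^{rr}=\Delta$ and $\sqrt{-g}\,g^{yy}=1-y^2$. On
stationary axisymmetric functions $\sqrt{-g}\,\Box$ therefore becomes
\begin{equation}
L=\partial_r\,\Delta\,\partial_r+\partial_y(1-y^2)\partial_y .
\end{equation}
We write
\begin{equation}
\langle f\rangle=\int_{r_+}^\infty\! dr\int_{-1}^1\! dy\,f,\qquad
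|\nabla f|^2=\Delta(\partial_rf)^2+(1-y^2)(\partial_yf)^2 .
\end{equation}
For regular functions that fall off as $1/r$ there are no boundary terms, so
$\langle f_1Lf_2\rangle=\langle f_2Lf_1\rangle$ and
$\langle|\nabla f|^2\rangle=-\langle fLf\rangle$. In particular, $Lf=0$ has no
non-zero solution of this kind.

\section{Extended First Law with Variable Coupling}

Let $a\neq0$, and set $\phi=a\Phi$ and $\lambda=1/a^2$. Then $16\pi\mathcal L=
\mathcal R-2\lambda(\nabla\phi)^2-e^{-2\phi}F^2$, so the coupling multiplies a
single term. Along a family of solutions the Lagrangian four-form varies as
$\delta\mathbf L=d\boldsymbol\Theta+\partial_\lambda\mathbf L\,\delta\lambda$.

Let $k=\partial_t+\Omega\,\partial_\varphi$ be the horizon generator of one
member, held fixed under the variation. All members are invariant under $k$, so
the Noether charge satisfies $d\mathbf Q_k=-k\cdot\mathbf L$. Varying this and
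using $k\cdot d\boldsymbol\Theta=-d(k\cdot\boldsymbol\Theta)$ gives
\begin{equation}
d(\delta\mathbf Q_k-k\cdot\boldsymbol\Theta)
=-k\cdot\partial_\lambda\mathbf L\;\delta\lambda .
\end{equation}
We integrate from the bifurcation surface to infinity. The charge $\mathbf Q_k$
does not contain $\lambda$. The scalar part of $k\cdot\boldsymbol\Theta$ vanishes
at the inner boundary, where $k=0$, and is $O(r^{-3})$ at infinity. The left side
therefore gives the usual combination
$\delta M-T\delta S-\Omega\,\delta J-U\delta Q$ \cite{IW,Prabhu}. The right side
gives $\frac12a^2\cD\,\delta\lambda$, where
\begin{equation}
\cD=\frac1{4\pi}\int d^3x\,\sqrt{-g}\,(\nabla\Phi)^2 .
\end{equation}
Since $\delta\lambda=-2\,\delta a/a^3$, this proves \eqref{law}. Equivalently,
\begin{equation}\label{dG}
\Psi=-\frac{\cD}{a},\qquad
\frac{\partial G}{\partial s}\Big|_{T,\Omega,U}
=\frac{\partial M}{\partial s}\Big|_{S,J,Q}=-\frac{\cD}{2s}.
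\end{equation}
The last relation extends to $s=0$ by continuity. On the two exact backgrounds
$\cD=\frac12\langle|\nabla\Phi|^2\rangle$.

\section{Coupling Strength as a Conserved Charge}

In \cite{TG} the exponential in \eqref{action} is expanded, and one auxiliary
gauge field is introduced for each power of $a$. A single three-form $\mathbf C$
is enough. Following \cite{MMO,HT}, let $a$ be a scalar field and take the
Lagrangian $\mathbf L(a)+a\,d\mathbf C$. The new field equations are
\begin{equation}
da=0,\qquad d\mathbf C=-\partial_a\mathbf L ,
\end{equation}
and the old ones are unchanged. For an invariant $\mathbf C$ we have
$k\cdot d\mathbf C=-d(k\cdot\mathbf C)$. Using the dilaton equation, the
potential difference between the horizon and infinity is
\begin{equation}
\oint_H k\cdot\mathbf C-\oint_\infty k\cdot\mathbf C
=-\frac1{8\pi}\int d^3x\sqrt{-g}\,\Phi\,e^{-2a\Phi}F^2
=\frac1{4\pi a}\int d^3x\sqrt{-g}\,\Phi\,\Box\Phi=\Psi .
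\end{equation}

\section{Thermodynamic Potential at the Kaluza--Klein Coupling}

Put $n=r^2+2pr$, so that $N=n+b^2y^2$, and let $\nu=1+2m/p$. Partial fractions in
$b^2y^2$ give
\begin{equation}\label{pf}
\begin{split}
\frac14\Big|\nabla\log\frac N\Sigma\Big|^2
&=\Delta\Big(\frac{r+p}{N}-\frac r\Sigma\Big)^2
 +b^4y^2(1-y^2)\Big(\frac1N-\frac1\Sigma\Big)^2\\
&=(\nu r^2+2mr)\Big(\frac1\Sigma-\frac1N\Big)
 +\frac{p^2\Delta-2(m+p)rn}{N^2}-\frac{2mr^3}{\Sigma^2}.
\end{split}
\end{equation}
The angular integrals are
\begin{equation}
\alpha(n)=\int_0^1\frac{dy}{N}=\frac{\arctan(b/\sqrt n)}{b\sqrt n},\qquad
\int_0^1\frac{dy}{N^2}=-\frac{d\alpha}{dn}
=\frac1{2n}\Big(\alpha+\frac1{n+b^2}\Big),
\end{equation}
and the same with $n\to r^2$ for $\Sigma$. The integral of \eqref{pf} over
$0\le y\le1$ is then
\begin{equation}\label{total}
\frac{dY}{dr}+\frac{m(b^2-p^2)}{p\,(n+b^2)},
\end{equation}
where
\begin{equation}
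\begin{split}
Y={}&\tfrac12\big[(p-\nu r)n-b^2(r+p)-2p(m+p)r\big]\alpha(n)\\
&+\big[\tfrac\nu2(r^2+b^2)+mr\big]\,r\,\alpha(r^2).
\end{split}
\end{equation}
This is verified by differentiating $Y$ with the formula for $d\alpha/dn$. At
infinity $Y\to m+p/2$. At the horizon, with $b^2=2mr_+-r_+^2$ and
$n_+=r_+^2+2pr_+$,
\begin{equation}
Y(r_+)=\frac mp\big[2(m+p)r_+^2\,\alpha(r_+^2)-(r_++p)\,n_+\alpha(n_+)\big].
\end{equation}
Let $\cI$ be the integral of \eqref{total} over $r\ge r_+$. By \eqref{KK},
$\cD=\frac12\cdot\frac3{16}\cdot8\,\cI$. We obtain our first result:
\begin{equation}\label{PsiKK}
\boxed{\begin{aligned}
\Psi\big|_{a=\sqrt3}={}&-\frac{\sqrt3}{4}\,\cI,\\
\cI=m+\frac p2+\frac mp\Big[&\frac{(r_++p)\sqrt{n_+}}{b}\arctan\frac b{\sqrt{n_+}}
-\frac{2(m+p)r_+}{b}\arctan\frac b{r_+}\\
&+\sqrt{b^2-p^2}\,\arctan\frac{\sqrt{b^2-p^2}}{r_++p}\Big].
\end{aligned}}
\end{equation}
For $p>b$ the last term is
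$-\sqrt{p^2-b^2}\,\operatorname{artanh}\big(\sqrt{p^2-b^2}/(r_++p)\big)$.
As $b\to0$ we get $\cI=\frac p2-\frac m2\log(1+p/m)$. This is \eqref{static} at
$a=\sqrt3$, with $r_2=2p$ and $r_1=2m+2p$.

\section{Thermodynamic Potential at Weak Coupling}

For small $a$ we have $\Phi=a\Phi_1+O(a^3)$, where $\Box\Phi_1=-\frac12F^2$ on the
Kerr--Newman background. With $\zeta=r+iby$, that background has
$F^2=-2Q^2\re\zeta^{-4}$ and $\sqrt{-g}=\zeta\bar\zeta$. Hence
\begin{equation}\label{Phi1eq}
L\Phi_1=Q^2\re\frac{\bar\zeta}{\zeta^3},\qquad
\Psi=-\frac a2\,\langle|\nabla\Phi_1|^2\rangle+O(a^3).
\end{equation}

\subsection{The dilaton on Kerr--Newman}

Set $r=M+\ell x$, so that
$L=\partial_x(x^2-1)\partial_x+\partial_y(1-y^2)\partial_y$. For any linear
function $Z=c_1x+c_2y+c_0$,
\begin{equation}\label{Llin}
L\,\frac1Z=-\frac{2\,[\,c_0(c_1x-c_2y)+c_1^2-c_2^2\,]}{Z^3}.
\end{equation}
In particular $L\zeta^{-1}=2(Q^2-M\bar\zeta)/\zeta^3$, so it remains to invert
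$L$ on $\zeta^{-3}$.

We introduce a parameter $\gamma>0$, which will be set to $M$ at the end, and
define
\begin{equation}
\zeta=\ell x+\gamma+iby,\qquad \rho=\ell+\gamma,\qquad z=\rho+ib,\qquad
\mu=\frac{2\ell}{z}-1 .
\end{equation}
For $0\le\sigma\le1$ let $Z_\sigma$ be the linear function with
\begin{equation}
c_1=|1+\sigma\mu|^2,\qquad c_2=\sigma(\bar\mu-\mu),\qquad c_0=1-\sigma^2|\mu|^2 .
\end{equation}
Then $Z_\sigma=c_1\zeta_\sigma/\ell$, where
\begin{equation}\label{zetas}
\zeta_\sigma=\ell(x-1)+\frac{1+y}2\,z_\sigma+\frac{1-y}2\,\bar z_\sigma,\qquad
z_\sigma=\frac{2\ell}{1+\sigma\mu}.
\end{equation}
Note that $\zeta_1=\zeta$. Since $\re z_\sigma>0$, the function $Z_\sigma$ has no
zero for $x\ge1$, $|y|\le1$.

The key identity is
\begin{equation}\label{key}
L\,\frac1{Z_\sigma}=-2\,\frac{\partial}{\partial\sigma}
\Big(\frac{\sigma c_1}{Z_\sigma^2}\Big).
\end{equation}
To prove it, write $D=\sigma\partial_\sigma$. By \eqref{Llin} we must show
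\[
(c_1+Dc_1)Z_\sigma-2c_1DZ_\sigma=c_0(c_1x-c_2y)+c_1^2-c_2^2 .
\]
The coefficients of $x$ and $y$ agree because $c_1-Dc_1=c_0$ and $Dc_2=c_2$. With
$e_1=\sigma(\mu+\bar\mu)$ and $e_2=\sigma^2|\mu|^2$, both constant terms equal
$1+2e_1+6e_2+2e_1e_2+e_2^2$.

Integrating \eqref{key} over $\sigma$ shows that $-Lu=\zeta^{-2}$ is solved by
\begin{equation}\label{u}
u=\frac2{|z|^2}\int_0^1\frac{d\sigma}{Z_\sigma}
=\frac{2}{|z|^2R}\operatorname{artanh}\frac{R}{x+1+\Gamma},
\end{equation}
where $\Gamma=x\re\mu-iy\im\mu$ and $R^2=\Gamma^2-|\mu|^2(x^2-1)$. The integral
fixes the branch. It also shows that $u$ is regular on the horizon and the axis,
and that $u=O(1/r)$. The function $\psi=-\frac12\partial_\gamma u$ then solves
$-L\psi=\zeta^{-3}$. The unique regular decaying solution of \eqref{Phi1eq} is
\begin{equation}\label{Phi1}
\Phi_1=-\frac{Q^2}{2M}\re\Big(\frac1\zeta+2Q^2\psi\Big)\Big|_{\gamma=M}.
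\end{equation}

\subsection{Reduction of the energy to two integrals}

Complex conjugation acts on $\zeta$ and $\psi$ as $y\to-y$. For such functions
$\langle\re f_1\re f_2\rangle=\frac12\langle f_1f_2+\bar f_1f_2\rangle$.
Green's identity and \eqref{Phi1} give
\begin{equation}\label{energy}
\langle|\nabla\Phi_1|^2\rangle=\frac{Q^4}{4M^2}\Big[
M\Big\langle\frac{\bar\zeta}{\zeta^4}+\frac1{\zeta^3}\Big\rangle
+Q^2\Big\langle\frac1{\zeta^4}+\frac1{\bar\zeta\zeta^3}\Big\rangle
+2Q^4(K_++K_-)\Big],
\end{equation}
where $K_+=\langle\psi\,\zeta^{-3}\rangle$ and
$K_-=\langle\psi\,\bar\zeta^{-3}\rangle$. The other four integrals are
elementary:
\begin{equation}\label{elem}
\Big\langle\frac1{\zeta^3}\Big\rangle=\frac1{|z|^2},\quad
\Big\langle\frac1{\zeta^4}\Big\rangle=\frac{2r_+}{3|z|^4},\quad
\Big\langle\frac{\bar\zeta}{\zeta^4}\Big\rangle=\frac{3r_+^2-b^2}{3|z|^4},\quad
\Big\langle\frac1{\bar\zeta\zeta^3}\Big\rangle=\frac{\cA(b^2/r_+^2)}{4r_+|z|^2}.
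\end{equation}
The third follows from $\bar\zeta=2r-\zeta$. The fourth follows from the second
by a Feynman parameter, with
\begin{equation}\label{A}
\cA(\tau)=2(1+\tau)\int_0^1\frac{(1+t^2)\,dt}{(1+\tau t^2)^2}
=\frac1\tau\Big[(1+\tau)^2\,\frac{\arctan\sqrt\tau}{\sqrt\tau}-1+\tau\Big].
\end{equation}

\subsection{Evaluation of $K_\pm$}

Let primed quantities be built from $(\gamma',b')$ with the same $\ell$, and let
$W=\langle u\,\zeta'^{-2}\rangle$. Then $K_\pm=\frac14\partial_\gamma
\partial_{\gamma'}W$ at $\gamma=\gamma'=M$ and $b'=\pm b$.

A Feynman parameter and the first integral in \eqref{elem} give
\[
\langle\zeta_\sigma^{-1}\zeta'^{-2}\rangle
=\int_0^1\frac{2t\,dt}{|(1-t)z_\sigma+tz'|^2}.
\]
Doing the $t$ integral and using \eqref{u}, we find
\begin{equation}
W=\frac1{\ell|z|^2}\int_0^1\frac{d\sigma}{\bar X-X}
\Big[\frac{\log X}{X-1}-\frac{\log\bar X}{\bar X-1}\Big],\qquad
X=\frac{z'}{2\ell}(1+\sigma\mu).
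\end{equation}
The point $X$ runs along a straight segment from $z'/2\ell$ to $z'/z$, avoiding
the negative real axis. Put $\eta=\gamma^2+b^2-\ell^2$, so that
$\bar z(z-2\ell)=\eta+2i\ell b$. Along the segment
\[
(X-1)\,\partial_\sigma\bar X-(\bar X-1)\,\partial_\sigma X
=-\frac{i(b'\eta-b\eta')}{\ell|z|^2}.
\]
It follows that
\begin{equation}
P\equiv(b'\eta-b\eta')\,W=\int\varpi,\qquad
\varpi=2\im\Big[\log X\;d\log\frac{X-1}{\im X}\Big].
\end{equation}
The one-form $\varpi$ is smooth on the cut plane, and
$d\varpi=2\,d\log|X|\wedge d\arg X$.

When $\gamma$ varies, the initial point of the segment stays fixed. By Stokes'
theorem, $\partial_\gamma P$ is an endpoint term plus the flux
\[
\int_0^1d\varpi(\partial_\gamma,\partial_\sigma)\,d\sigma
=\frac{8\ell b\gamma}{|z|^4}\int_0^1\frac{\sigma\,d\sigma}{|1+\sigma\mu|^2}
=2b\gamma\,w,
\]
where
\begin{equation}\label{w}
w(\gamma)=\frac2b\,\im\frac{\log(z/2\ell)}{\bar z\,(z-2\ell)} .
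\end{equation}
Explicitly,
\begin{equation}\label{dP}
\partial_\gamma P=2\im\Big[\Big(\frac1{\bar z}-\frac1{z'-z}
-\frac{b'}{b'\rho-b\rho'}\Big)\log\frac{z'}z\Big]+2b\gamma\,w .
\end{equation}
Below, a dot denotes $d/d\gamma$ at fixed $\ell$ and $b$.

\paragraph{The case $b'=b$.}
Here $P=b(q-q')W$ with $q=\gamma^2$, and the last two fractions in \eqref{dP}
cancel. Setting $\gamma'=\gamma$ shows that $W=w$ on the diagonal. A further
derivative gives
\[
\partial_\gamma\partial_{\gamma'}P=\frac{2b(\gamma'-\gamma)}{|z|^2|z'|^2}.
\]
Now apply $(\partial_{q'}-\partial_q)\partial_q\partial_{q'}$ to $P/b$ at $q'=q$.
The form $(q-q')W$ yields $\partial_q^2w-6\,\partial_q\partial_{q'}W$, while the
last display yields $1/(2\gamma^3|z|^4)$. Therefore
\begin{equation}\label{Kplus}
K_+=\frac1{24}\Big(\ddot w-\frac{\dot w}{M}\Big)-\frac1{12M|z|^4}.
\end{equation}

\paragraph{The case $b'=-b$.}
Here $P=-b(\eta+\eta')W$. It is symmetric in $\gamma$ and $\gamma'$, by Green's
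identity and the reflection $y\to-y$. Let $\Pi(\gamma)$ be its value on the
diagonal. Then $\dot\Pi=2\,\partial_\gamma P$, and \eqref{dP} gives
\[
\dot\Pi=4\im\Big[\Big(\frac1\rho-\frac1z+\frac1{z-2\ell}\Big)\log\frac z{2\ell}\Big].
\]
This integrates to
\begin{equation}\label{Pi}
\Pi=4\im\Big[\Li\Big(1-\frac{2\ell}z\Big)-\Li\Big(\frac{ib}\rho\Big)\Big].
\end{equation}
There is no integration constant. Indeed, for $b<\ell$ both sides vanish at
$\eta=0$, where $1-2\ell/z=ib/\rho$, and both sides are analytic in $b$.
Differentiating \eqref{dP} in $\gamma'$ gives, on the diagonal,
\begin{equation}
\Xi\equiv\partial_\gamma\partial_{\gamma'}P
=\Big(\frac1{b^2}-\frac1{\rho^2}\Big)\arctan\frac b\rho-\frac1{\rho b}
+\frac{4\rho b}{|z|^4}.
\end{equation}
Differentiating $W=-P/[b(\eta+\eta')]$ now gives
\begin{equation}\label{Kminus}
K_-=-\frac1{8b}\Big(\frac\Xi\eta-\frac{M\dot\Pi}{\eta^2}
+\frac{2M^2\Pi}{\eta^3}\Big).
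\end{equation}

At $\gamma=M$ we have $\rho=r_+$, $z=r_++ib$ and $\eta=Q^2+2b^2$. Combining
\eqref{Phi1eq}, \eqref{energy} and \eqref{elem}, we obtain our second result:
\begin{equation}\label{PsiKN}
\boxed{\begin{aligned}
\Psi=-\frac{aQ^4}{4M^2}\Big[&\frac{M(3r_+^2+b^2)+Q^2r_+}{3(r_+^2+b^2)^2}
+\frac{Q^2\cA(b^2/r_+^2)}{8r_+(r_+^2+b^2)}\\
&+Q^4(K_++K_-)\Big]+O(a^3),
\end{aligned}}
\end{equation}
with $K_\pm$ given by \eqref{Kplus} and \eqref{Kminus}. As $b\to0$ the bracket
reduces to $2M^2w$, and $Q^4w\to2[r_2+(r_1-r_2)\log(1-r_2/r_1)]$ with
$r_{1,2}=M\pm\ell$. This is \eqref{static} at small $a$.

\section{Thermodynamic Potential at Arbitrary Coupling}

Fix $T>0$ and $\Omega\ge0$. Exactly one Kerr black hole has these values. Let
$m_0$ be its mass, $G_0=m_0/2$ its free energy, and $\tau\in[0,1)$ its value of
$b^2/r_+^2$. Then
\begin{equation}
\frac{\Omega}{2\pi T}=\frac{2\sqrt\tau}{1-\tau},\qquad
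G_0=\frac{1-\tau}{16\pi T},\qquad \Omega=\frac{\sqrt\tau}{2m_0}.
\end{equation}
We abbreviate $h=1+\tau$ and $\cA=\cA(\tau)$, and expand about this black hole in
the potential $U\simeq Q/2m_0$.

\subsection{Polynomial dependence on the coupling}

We claim that the Taylor series of the free energy, and hence that of $\Psi$, has
the form
\begin{equation}\label{expansion}
\frac G{G_0}=1+\sum_{n\ge1}g_n\,U^{2n},\qquad
\Psi=2aG_0\sum_{n\ge1}\partial_sg_n\,U^{2n},
\end{equation}
where $g_n(s,\tau)$ is a polynomial in $s$ of degree at most $n-1$.

To see this, write $F=U\hat F$ and $\Phi=aU^2\hat\Phi$. With $\chi=sU^2$, the
field equations become
\begin{equation}\label{scaled}
\begin{gathered}
\mathcal R_{\mu\nu}=2U^2\Big[\chi\,\partial_\mu\hat\Phi\,\partial_\nu\hat\Phi
+e^{-2\chi\hat\Phi}\Big(\hat F_{\mu\alpha}\hat F_\nu{}^\alpha
-\tfrac14g_{\mu\nu}\hat F^2\Big)\Big],\\
\nabla_\mu\big(e^{-2\chi\hat\Phi}\hat F^{\mu\nu}\big)=0,\qquad
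\Box\hat\Phi=-\tfrac12e^{-2\chi\hat\Phi}\hat F^2 .
\end{gathered}
\end{equation}
They contain the parameters only through $U^2$ and $sU^2$. The boundary
conditions (given $T$ and $\Omega$, unit potential for $\hat F$, regularity and
fall-off) contain neither $U$ nor $a$. We remove the coordinate freedom by using
the Weyl--Papapetrou form of the metric in prolate spheroidal coordinates, with
the horizon at $x=1$.

The coefficients of $U^j$ in $g_{\mu\nu}$, $\hat F$ and $\hat\Phi$ solve, in that
order, the linearized vacuum, Maxwell and Laplace equations on Kerr. The sources
and boundary data are built from coefficients already determined.

Each homogeneous problem has only the zero solution. For the scalar this was
noted in Section~2. For the other two we use the theorems of Carter \cite{Carter}
and Robinson \cite{Robinson}: a regular, asymptotically flat, stationary
axisymmetric linear perturbation of non-extremal Kerr in Einstein--Maxwell
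theory, without magnetic charge, is a change of $M$, $J$ and $Q$ up to gauge.
Such a change vanishes if $\delta T=\delta\Omega=\delta U=0$.

We now show by induction that the coefficient of $U^j$ vanishes for odd $j$, and
is a polynomial in $s$ of degree at most $j/2$ for even $j$. If this holds for the
coefficients already determined, then by \eqref{scaled} it holds for the next
source and boundary data. For odd $j$ the problem is therefore homogeneous. For
even $j$, every divided difference in $s$ of order $j/2+1$ of the new coefficient
solves the homogeneous problem, and so vanishes. This completes the induction.

The flux $Q/U$ inherits the same structure, and $\partial G/\partial U=-Q$ proves
the claim. The same uniqueness shows that at $s=0$ and $s=3$ the series are those
of the two exact families.

A polynomial of degree at most three is fixed by its values and slopes at two
points. The exact families supply the values at $s=0$ and $s=3$, and
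Eqs.~\eqref{PsiKN} and \eqref{PsiKK} supply the slopes. Thus $g_1,\dots,g_4$ are
determined.

\subsection{Data at $s=3$}

The Kerr seed has $b^2/r_+^2=\tau$ and $m=m_0\sqrt{1-4U^2}$. By \eqref{dG} and
\eqref{PsiKK},
\begin{equation}
\frac G{G_0}=\sqrt{1-4U^2},\qquad
\frac{\partial_sG}{G_0}=-\frac{\sqrt{1-4U^2}}4\,\frac\cI m,\qquad
\frac pm=\frac{4U^2}{1-4U^2}.
\end{equation}
The Taylor expansion of \eqref{PsiKK} in $p$ is
\begin{equation}
\begin{split}
\frac\cI m={}&\frac{3+\tau}{12}\Big(\frac pm\Big)^2
-\Big(\frac{h^2\cA}{64}+\frac{3+\tau}{24}\Big)\Big(\frac pm\Big)^3\\
&+\Big(\frac{\tau h^2\cA}{64}+\frac{5+5\tau+2\tau^2}{40}\Big)\Big(\frac pm\Big)^4
+O(p^5).
\end{split}
\end{equation}

\subsection{Data at $s=0$}

Define $\xi$ by $Q=2m_0U\xi$, and put $\tilde\tau=\tau\xi^2$ and
$\tilde h=1+\tilde\tau$. Equation~\eqref{KN} gives
\[
\frac{b^2}{r_+^2}=\tilde\tau,\qquad r_+\tilde h=2m_0\xi,\qquad
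\frac{2\ell}{r_+}=(1-\tau)\xi,\qquad M=m_0\xi(1+\tilde hU^2).
\]
The relation $Q^2=r_+^2-b^2-2\ell r_+$ becomes
$\tilde h^2U^2=(1-\xi)(1+\tau\xi)$, whence
\begin{equation}
\xi=1-hU^2+3\tau hU^4-2\tau h(1+6\tau)U^6+O(U^8).
\end{equation}
The values $g_n|_{s=0}$ follow from $\partial(G/G_0)/\partial(U^2)=-2\xi$. The
slopes follow from \eqref{PsiKN}, which now reads
\begin{equation}\label{slope0}
\begin{split}
\frac{\partial_sG}{G_0}={}&-\frac{\xi(3+\tilde\tau)U^4}{3(1+\tilde hU^2)}\\
&-\frac{\xi U^6}{(1+\tilde hU^2)^2}\Big[\frac{2\tilde h}3
+\frac{\tilde h^2\cA(\tilde\tau)}4+2U^2\tilde h^5r_+^5(K_++K_-)\Big].
\end{split}
\end{equation}
To expand it we use
$2\tau\,\partial_\tau(h^2\cA)=h[(5\tau-3)\cA+8]$, which follows from \eqref{A}.

Through $U^8$ we need $K_\pm$ only on Kerr. In units $r_+=1$ one has $M=h/2$,
$2\ell=1-\tau$ and $\eta=2\tau$. With $\Lambda=\log[(1+i\sqrt\tau)/(1-\tau)]$,
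Eqs.~\eqref{Kplus} and \eqref{Kminus} give
$\mathcal K(\tau)\equiv r_+^5(K_++K_-)$ as
\begin{equation}\label{Kkerr}
\begin{split}
\mathcal K={}&\frac{\re[(1+i\sqrt\tau)^6\Lambda]}{6\tau^2h^4}
+\frac{3-\tau}{4\tau h^3}+\frac1{16\tau^2}-\frac1{4\tau h^2}
-\frac{(1-\tau)\re\Lambda}{16\tau^3}+\frac{\im\Lambda}{8\tau^{3/2}}\\
&+\frac{h^2}{16\tau^{7/2}}\int_0^{\arctan\sqrt\tau}
\log\frac{\cos\vartheta}{\cos2\vartheta}\,d\vartheta .
\end{split}
\end{equation}
The integral is $-\Pi/8$, as one sees by differentiating \eqref{Pi} along the
Kerr family. The poles at $\tau=0$ cancel, and
$\mathcal K=\frac{11}{12}-\frac{113}{60}\tau+O(\tau^2)$.

\subsection{The free energy through eighth order}

Collecting coefficients, we have $g_1=-2$ and the following data.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
n& g_n|_{s=0}& g_n|_{s=3}&\partial_sg_n|_{s=0}&\partial_sg_n|_{s=3}\\\hline
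2& h&-2&-\frac13(3+\tau)&-\frac13(3+\tau)\\
3&-2\tau h&-4&\frac43h^2-\frac14h^2\cA&\frac14h^2\cA-\frac43(3+\tau)\\
4&\tau h(1+6\tau)&-10&d_0&d_3
\end{array}
\end{equation}
Here
\begin{equation}
\begin{aligned}
d_0&=2h^2(1-3\tau+\tau\cA)-2h^5\mathcal K,\\
d_3&=\Big(\frac52-\tau\Big)h^2\cA-18-\frac{34}3\tau-\frac{16}5\tau^2 .
\end{aligned}
\end{equation}
Interpolation gives our third result. For every coupling and every
$0\le\tau<1$, the coefficients in \eqref{expansion} are
\begin{align}
g_2&=h-\frac{3+\tau}3\,s,\label{g2}\\
g_3&=-2\tau h+\frac43h^2s-\frac29(4+3\tau+\tau^2)s^2
-\frac{s(3-s)}{12}\,h^2\cA,\label{g3}\\
g_4&=\frac{(3-s)^2(3+2s)}{27}\,\tau h(1+6\tau)-\frac{10s^2(9-2s)}{27}
+\frac{s(3-s)^2}9\,d_0-\frac{s^2(3-s)}9\,d_3 .\label{g4}
\end{align}
The remainders in $G$ and $\Psi$ are $O(U^{10})$. The entropy, angular momentum
and charge are $-\partial_TG$, $-\partial_\Omega G$ and $-\partial_UG$.

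\subsection{Independent checks}

The table \eqref{table} overdetermines $g_2$ and $g_3$. Since $g_2$ is linear,
both of its slopes must equal $(-2-h)/3$, and they do. Since $g_3$ is quadratic,
it must satisfy
\[
g_3|_{s=3}-g_3|_{s=0}=\tfrac32\big(\partial_sg_3|_{s=0}+\partial_sg_3|_{s=3}\big).
\]
The arctangents cancel between the two slopes, and both sides equal
$2\tau^2+2\tau-4$. This tests \eqref{PsiKK} against \eqref{PsiKN} at all spins.

At $\tau=0$ we have $\cA=\frac83$, $d_0=\frac16$ and $d_3=-\frac{34}3$. Then
\[
g_2=1-s,\qquad g_3=\tfrac23s(1-s),\qquad g_4=\tfrac16s(1-s)(1+3s).
\]
These are the Taylor coefficients of the exact static free energy
$G/G_0=[1-(1+s)U^2]^{2/(1+s)}$.

Finally consider the string coupling $s=1$, which was not used as input. The
slowly rotating solution of \cite{HH} has moment of inertia
\[
\frac J\Omega=\frac{1+\frac23U^2}{2(4\pi T)^3\,\omega},\qquad
\omega=\frac2{U^4}\int_0^{U^2}\frac{t\,dt}{(1-2t)^2}.
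\]
Since $G=G|_{\Omega=0}-\frac12J\Omega+O(\Omega^4)$, it predicts
\begin{equation}
\partial_\tau\frac G{G_0}\Big|_{\tau=0}=1-2U^2-\frac{1+\frac23U^2}\omega
=\frac23U^4-\frac{44}{45}U^6-\frac{44}{135}U^8+\cdots .
\end{equation}
To first order in $\tau$ our expressions are $\cA=\frac83+\frac8{15}\tau$,
$d_0=\frac16-\frac{31}{15}\tau$ and $d_3=-\frac{34}3+\frac23\tau$. Inserting them
in \eqref{g2}--\eqref{g4} reproduces all three coefficients.

\section{Interpretation of $\Psi$ and the Smarr Relation}

The relation $H=a\Psi$ found in \cite{TG} for the static solution is the special
case of $a\Psi=-\cD$ in which $J=0$.

The general formula also fixes the sign of $\Psi$, with no expansion. The
gradient of $\Phi$ is orthogonal to both Killing vectors. These span a timelike
plane outside the horizon, even inside the ergoregion, so $(\nabla\Phi)^2\ge0$.
If $aQ\ne0$, then $F^2\simeq-2Q^2/r^4$ at large $r$, and $\Phi$ is not constant.
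Hence $a\Psi<0$. Along any smooth family of charged black holes, the mass at
fixed $(S,J,Q)$ strictly decreases with $|a|$, and the entropy at fixed $(M,J,Q)$
strictly increases.

Near the two exact families this change is now explicit. For instance, at fixed
$(S,J,Q)$,
\begin{equation}
M=M_{\rm KK}-\tfrac18(a^2-3)\,\cI+O\big((a^2-3)^2\big),
\end{equation}
and $M=M_{\rm KN}+\frac12a\Psi+O(a^4)$ with $\Psi$ from \eqref{PsiKN}.

The coupling carries no dimension, so scaling applied to \eqref{law} gives the
usual relation
\begin{equation}
M=2TS+2\Omega J+UQ ,
\end{equation}
with no $\Psi$ term, as in the static case. Our expansion respects it, because
$G_0$ is homogeneous of degree $-1$ in $(T,\Omega)$ and $\tau$ depends only on
$\Omega/T$.

\section*{Conclusion}

We have extended the first law with variable dilaton coupling from static to
rotating black holes. The conjugate potential is fixed by the gradient energy of
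the dilaton. It has a closed form for all non-extremal spins and charges at
$a=\sqrt3$ and at leading order in small $a$. Together with the polynomial
dependence on $a^2$, these two results give the thermodynamics through eighth
order in the charge at every coupling and every subextremal spin. The formulas
can serve as analytic benchmarks for the numerical solutions of \cite{HRC}.

We have not found $\Psi$ in closed form when the coupling, spin and charge are
all generic. We have assumed, not proved, that the solutions form smooth
families, and we make no claim about the radius of convergence of
\eqref{expansion} or its uniformity as $T\to0$. At tenth order the coefficient is
quartic in $a^2$, so exactly one further function of the spin is needed.

\end{document}
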